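# The quantum mean force state of the anisotropic spin–boson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium state of a classical spin in an anisotropic three-dimensional bath is known at any coupling. The quantum problem is harder, because the three coupling operators do not commute. We give an explicit formula for the quantum mean force state of a spin $j$ with an arbitrary frequency-dependent coupling tensor. Its error in the magnetization is at most $C/(j+\lambda+|\mathbf h|)$, where $\lambda$ and $|\mathbf h|$ are the reorganization and Zeeman energies in units of $k_{\rm B}T$. The constant depends only on a bound for the typical phonon energy in the same units, and the rate is optimal. A corresponding bound holds for the whole density matrix. We deduce the exact ultrastrong-coupling state for every spin length and crystal symmetry. When all directions share one spectral density, the quantum–classical correspondence is uniform in the coupling. Otherwise, the large-spin and ultrastrong limits need not commute.

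---

A small system that interacts strongly with its surroundings is described in equilibrium by the mean force state, the marginal of the global Gibbs state [1]. Hartmann, Scali and Anders [2] found this state for a classical spin in an anisotropic three-dimensional bath. They showed how it reflects the crystal symmetry and identified a spin alignment transition. They left open the quantum state for general symmetries and coupling strengths.

Several cases of the quantum problem are understood. For a single coupling operator, the weak and ultrastrong limits are known [3], as are corrections to the latter [4]. Cerisola et al. [5] proved that the partition function of the single-bath model becomes classical at large spin. Recent influence-functional constructions have also been applied to a spin with one coupling axis [6]. For three isotropic baths, Hogg et al. [7] obtained numerical results and the weak-coupling state, and listed an analytical expression in other regimes as an open question. The effective Hamiltonian of Garwoła and Segal [8] treats non-commuting couplings by an approximate truncation.

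Here we derive a formula for all coupling tensors, with an error bound that is uniform in spin length, field and coupling strength. It becomes exact for the magnetization when any one of these three is large. To our knowledge, neither such a bound nor the ultrastrong state for general non-commuting spin couplings was previously available.

The formula is of the static-path-plus-fluctuations type, familiar from the Dicke model and nuclear physics [9] and from large-spin treatments of isotropic impurities [10]. The use of coherent states to compare quantum and classical spins goes back to Lieb [11]. Our contribution is the explicit anisotropic form and the uniform control of its error.

Section I states the two theorems. Section II applies them to different crystal symmetries, and Section III to the alignment transition. Section IV discusses their scope. The proofs are in the appendices.

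## I. Setup

### A. 3D spin–boson model

We quantize the Hamiltonian of Ref. [2],

$$
H_{\rm tot}=-|\gamma|\,\mathbf S\cdot\mathbf B_{\rm ext}+\frac12\int_0^\infty\! d\omega\,(\mathbf P_\omega^2+\omega^2\mathbf X_\omega^2)+\mathbf S\cdot\!\int_0^\infty\! d\omega\,\mathcal C_\omega\mathbf X_\omega . \tag{1}
$$

The spin has quantum number $j\ge\frac12$, and we write $S_0=\hbar j$ and $\mathbf s=\mathbf S/S_0$. The real $3\times3$ tensor $\mathcal C_\omega$ is arbitrary, and discrete modes are allowed. The quantum mean force (QMF) state is $\tau_{\rm MF}\propto{\rm tr}_{\rm B}\,e^{-\beta H_{\rm tot}}$.

With $\nu_k=2\pi k/\beta\hbar$, define

$$
\mathbf h=\beta|\gamma|S_0\mathbf B_{\rm ext},\qquad
\Lambda_k=\frac{\beta S_0^2}{2}\int_0^\infty\! d\omega\,\frac{\mathcal C_\omega\mathcal C_\omega^{\rm T}}{\omega^2+\nu_k^2},\qquad \lambda=\|\Lambda_0\| . \tag{2}
$$

Thus $|\mathbf h|=\beta\omega_{\rm L}S_0$, where $\omega_{\rm L}$ is the Larmor frequency. The typical bath frequency $\Omega$ and its dimensionless form $\kappa$ are given by

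$$
\Omega^2=\frac{\|\int d\omega\,\mathcal C_\omega\mathcal C_\omega^{\rm T}\|}{\|\int d\omega\,\mathcal C_\omega\mathcal C_\omega^{\rm T}/\omega^2\|},\qquad \kappa=\frac{\beta\hbar\Omega}{2\pi}, \tag{3}
$$

with $\Omega=0$ at zero coupling. Our only assumption on the bath is that both integrals converge. Rescaling the coupling leaves $\kappa$ unchanged. For the Lorentzian bath of Ref. [2], $\Omega$ is the resonance frequency $\omega_0$.

In this notation, the classical mean force (CMF) state of Ref. [2] is

$$
\tau_{\rm cl}(\mathbf n)=e^{\Phi(\mathbf n)}/Z_{\rm cl},\qquad \Phi(\mathbf n)=\mathbf h\cdot\mathbf n+\mathbf n\cdot\Lambda_0\mathbf n . \tag{4}
$$

It is a density with respect to the normalized measure $d\mathbf n$ on the unit sphere.

### B. 3D quantum mean force state (QMF)

We regard the spin as the symmetric subspace of $2j$ qubits. Its coherent states are $|\mathbf n\rangle\langle\mathbf n|=P_{\mathbf n}^{\otimes 2j}$, where $P_{\mathbf n}=(1+\mathbf n\cdot\boldsymbol\sigma)/2$. A superscript $(p)$ denotes the partial trace down to $p$ qubits. The marginal $p=1$ has Bloch vector $\langle\mathbf s\rangle$, and $p=2j$ is the full state.

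A classical spin along $\mathbf n$ feels the field $\mathbf b_{\mathbf n}=\mathbf h+2\Lambda_0\mathbf n$. For a vector $\mathbf b$ of length $r>r_0:=\lambda+\|\Lambda_1\|$, let

$$
w(\mathbf b)=e^{r/2j}\prod_{k=1}^\infty\left[1+\frac{\det_\perp(r-2\Lambda_k)}{(2\pi jk)^2}\right]^{-1}. \tag{5}
$$

Here $\det_\perp$ is the determinant of the $2\times2$ block perpendicular to $\mathbf b$. For $r\le r_0$ we set $w=1$.

**Theorem 1.** *For every $\kappa_0$ there is a constant $C$ with the following property. For all baths with $\kappa\le\kappa_0$, all $j$ and $\mathbf h$, and all $1\le p\le2j$,*

$$
\left\|\tau_{\rm MF}^{(p)}-\frac{\int d\mathbf n\,\tau_{\rm cl}(\mathbf n)\,w(\mathbf b_{\mathbf n})\,P_{\mathbf n}^{\otimes p}}{\int d\mathbf n\,\tau_{\rm cl}(\mathbf n)\,w(\mathbf b_{\mathbf n})}\right\|_1\le\frac{C\,p}{j+\lambda+|\mathbf h|}. \tag{6}
$$

The proof is in Appendix A. The classical energy minimum may be degenerate, so critical points and continuous symmetries are included. For $p=1$, the rate is attained in each of $j$, $\lambda$ and $|\mathbf h|$ (Appendix C).

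### C. A common spectral density

The crystal models of Ref. [2] have $\mathcal C_\omega=\sqrt{2\omega J_\omega}\,\mathcal C$. Then $\Lambda_0=\beta QS_0^2\,\mathcal C\mathcal C^{\rm T}$, with $Q=\int d\omega\,J_\omega/\omega$. We write $c_{ik}$ for the entries of $\mathcal C\mathcal C^{\rm T}$. For these models the weight $w$ can be dropped.

**Theorem 2.** *If $\mathcal C_\omega=\sqrt{2\omega J_\omega}\,\mathcal C$ and $\kappa\le\kappa_0$, then*

$$
\left\|\tau_{\rm MF}^{(p)}-\int d\mathbf n\,\tau_{\rm cl}(\mathbf n)P_{\mathbf n}^{\otimes p}\right\|_1\le C\,\frac{p+\sqrt{|\mathbf h|}}{j+\lambda+|\mathbf h|}, \tag{7}
$$

*where $C$ depends only on $\kappa_0$.*

The proof is in Appendix B. In particular, the quantum and classical magnetizations differ by $O(j^{-1/2})$, uniformly in field, anisotropy and coupling. At bounded $|\mathbf h|$ they differ by $O(1/(j+\lambda))$.

## II. Anisotropic mean force corrections

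Fix $\beta$, $j$ and $\mathbf h$, and multiply $\mathcal C_\omega$ by a factor that tends to infinity. The matrices $\Lambda_k/\lambda$ stay fixed. Let $\mathbb S$ be the set of unit vectors in the top eigenspace of $\Lambda_0$. It is a pair of points, a circle, or the whole sphere, and we denote its uniform measure by $d\mu$.

**Corollary.** *For every $j$ and every nonzero coupling tensor,*

$$
\lim_{\lambda\to\infty}\tau_{\rm MF}\propto\int_{\mathbb S}d\mu(\mathbf n)\,e^{\mathbf h\cdot\mathbf n}\,W(\mathbf n)\,|\mathbf n\rangle\langle\mathbf n|,\qquad
W(\mathbf n)=\prod_{k\ge1}\frac1{\det_\perp(1-\Lambda_k/\lambda)}, \tag{8}
$$

*where the determinant is taken perpendicular to $\mathbf n$.*

*Proof.* Take $p=2j$ in Theorem 1. The normalized measure $e^{\mathbf n\cdot\Lambda_0\mathbf n}d\mathbf n$ concentrates on $\mathbb S$ and is invariant under orthogonal maps of the top eigenspace. It therefore converges weakly to $d\mu$. By (A6) and (A7) below, $jw(\mathbf b_{\mathbf n})/2\lambda$ stays bounded. Near $\mathbb S$ it converges uniformly to a continuous function that equals $W$ on $\mathbb S$. ∎

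### A. Cubic

All $\Lambda_k$ are multiples of the identity, so Theorem 2 applies. At fixed $\mathbf h$ along $z$,

$$
\langle s_z\rangle=L(|\mathbf h|)+O\!\left(\frac1{j+\lambda}\right),\qquad L(x)=\coth x-\frac1x . \tag{9}
$$

A spin $\frac12$ thus passes from $\tanh|\mathbf h|$ at zero coupling to the Langevin law at ultrastrong coupling. At any positive temperature, this is the end point of the reduction of $\langle s_z\rangle$ found numerically in Ref. [7].

### B. Orthorhombic and monoclinic

If $\Lambda_0$ has a unique easy axis $\mathbf e$, then $\mathbb S=\{\pm\mathbf e\}$ and the even function $W$ cancels. The limit is a mixture of $|\pm\mathbf e\rangle$ with weights proportional to $e^{\pm\mathbf h\cdot\mathbf e}$, and $\langle\mathbf s\rangle\to\mathbf e\tanh(\mathbf h\cdot\mathbf e)$. The two weaker couplings drop out, although they also diverge. One recovers the single-bath limit of Refs. [3, 5].

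### C. Easy plane

For uniaxial symmetry with an easy plane, $W$ is constant on the circle $\mathbb S$. This need not hold when two reorganization energies coincide without a symmetry relating them.

For example, couple $S_x$ and $S_y$ to modes of frequencies $\omega_x\ne\omega_y$ with equal reorganization energies:

$$
\Lambda_k=\lambda\,{\rm diag}\!\left(\frac{\omega_x^2}{\omega_x^2+\nu_k^2},\frac{\omega_y^2}{\omega_y^2+\nu_k^2},0\right).
$$

For $\mathbf n=(\cos\varphi,\sin\varphi,0)$, the product formula for $\sinh$ gives

$$
W(\varphi)\propto\frac{\omega_\varphi}{\sinh(\beta\hbar\omega_\varphi/2)},\qquad \omega_\varphi^2=\omega_x^2\cos^2\varphi+\omega_y^2\sin^2\varphi . \tag{10}
$$

At zero field the CMF state is independent of $\varphi$, whereas (10) favours the axis of the slower mode. This is an instance of order by disorder [12]. It is visible in the marginal $p=2$, and in $\langle\mathbf s\rangle$ under a weak in-plane field.

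The weight (10) does not depend on $j$. On the other hand, $w\to1$ when $j\to\infty$ at fixed $\mathbf h$ and $\Lambda_k$. Hence the limits $j\to\infty$ and $\lambda\to\infty$ do not commute at fixed $\kappa$, and Theorem 2 is false for general $\mathcal C_\omega$.

## III. Spin alignment transition

Take the orthorhombic model of Ref. [2], with $c_{11}\ge c_{22}$, $c_{11}>c_{33}$ and the field along $z$. Its classical ground state has $n_z^*=\min(1,Q_{\rm crit}/Q)$, where $Q_{\rm crit}=\omega_{\rm L}/[2(c_{11}-c_{33})S_0]$. For the quantum spin with $\kappa\le\kappa_0$, we obtain

$$
\left|\langle s_z\rangle-\min\!\left(1,\frac{Q_{\rm crit}}Q\right)\right|\le C\sqrt{\frac{k_{\rm B}T}{\omega_{\rm L}S_0}}\qquad\text{for all } j \text{ and } Q . \tag{11}
$$

To see this, note that the matrix $M$ in (A3) is diagonal here, with $M_{zz}n^*_z=|\mathbf h|$. The excess energy (A4) therefore obeys $\Delta\ge|\mathbf h|(n_z-n_z^*)^2/2$. Its classical mean is bounded by Lemma 6, which proves (11) for the CMF state. Theorem 2 transfers the bound to the QMF state when $|\mathbf h|\ge1$. For $|\mathbf h|<1$ it is trivial.

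The classical kink thus emerges even for $j=\frac12$, provided $\hbar\omega_0\lesssim k_{\rm B}T\ll\omega_{\rm L}S_0$. This is a thermal, three-bath counterpart of the slow-oscillator transition in the Rabi model [13].

## IV. Conclusion

The QMF state of the three-dimensional spin–boson model is a reweighted CMF mixture of coherent states, up to the error (6). This determines the ultrastrong state for all spins and symmetries. It also shows that the classical magnetization curves of Ref. [2] hold for a quantum spin whenever the spin is long or the coupling is strong.

Equation (6) is a controlled approximation, not an exact solution at finite parameters. It is uninformative when $j$, $\lambda$ and $|\mathbf h|$ are all of order one. We have not optimized the dependence of $C$ on $\kappa_0$, and we make no claim about the quantum phase transition at $T=0$ with a fixed bath.

## Appendix A: Derivation of the quantum mean force state

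Positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $\kappa_0$. Operator errors are measured in trace norm.

### 1. Gaussian representation

Let $\boldsymbol\phi(t)=\mathbf b+\boldsymbol\eta(t)$ be a real Gaussian field of period one. Its static part $\mathbf b$ has mean $\mathbf h$ and covariance $2\Lambda_0$. Its fluctuating part is

$$
\boldsymbol\eta(t)=\sum_{k\ge1}\big(\boldsymbol\eta_ke^{2\pi ikt}+{\rm c.c.}\big),\qquad \mathbb E\,\boldsymbol\eta_k\boldsymbol\eta_k^\dagger=2\Lambda_k .
$$

The $\boldsymbol\eta_k$ are circular complex Gaussians, independent of each other and of $\mathbf b$. The standard Hubbard–Stratonovich identity reads

$$
\rho:=\frac{{\rm tr}_{\rm B}\,e^{-\beta H_{\rm tot}}}{Z_{\rm B}}=\mathbb E\,U,\qquad U=\mathcal T\exp\int_0^1dt\,\boldsymbol\phi(t)\cdot\mathbf s, \tag{A1}
$$

where $Z_{\rm B}$ is the free bath partition function. Indeed, a free oscillator has Matsubara propagator $1/[\beta(\omega^2+\nu_k^2)]$, so the two Dyson series agree by Wick's theorem. They converge absolutely because $\mathbb E\,e^{\int|\boldsymbol\phi|}<\infty$. For a continuum of modes, this series defines the left side as usual.

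On the symmetric subspace $U=g(1)^{\otimes2j}$, where

$$
2j\,\dot g=(\boldsymbol\phi\cdot\boldsymbol\sigma)\,g,\qquad g(0)=1,\qquad\det g=1 .
$$

For a unit vector $\mathbf e$, we have $\mathbf e\cdot\Lambda_k\mathbf e=\int d\pi(\omega)\,\omega^2/(\omega^2+\nu_k^2)$. Here $\pi$ is a positive measure of mass $l\le\lambda$ and second moment $l'\le\lambda\Omega^2$. The integrand is concave in $\omega^2$, so Jensen's inequality bounds the integral by $(1/l+\nu_k^2/l')^{-1}$. Hence

$$
\|\Lambda_k\|\le\frac{\lambda\kappa_0^2}{\kappa_0^2+k^2}\le\theta\lambda\quad(k\ge1),\qquad\theta:=\frac{\kappa_0^2}{1+\kappa_0^2}<1 . \tag{A2}
$$

### 2. The classical minimum

Let $\mathbf n^*$ maximize $\Phi$, with value $\Phi^*$. The optimality condition for a quadratic function on a sphere [14] provides a multiplier $m$ with

$$
M:=m-2\Lambda_0\ge0,\qquad M\mathbf n^*=\mathbf h . \tag{A3}
$$

Thus $\max(2\lambda,|\mathbf h|)\le m\le2\lambda+|\mathbf h|$. It suffices to prove (6) with right side $C\varepsilon$, where

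$$
\varepsilon:=\frac p{j+m}.
$$

We may assume $\varepsilon\le\varepsilon_0$ for a small constant $\varepsilon_0$, since the left side of (6) is at most 2. We may also assume $m>0$, since the formula is exact at $m=0$.

Equation (A3) gives $\mathbf b_{\mathbf n}-m\mathbf n=-M(\mathbf n-\mathbf n^*)$, and therefore

$$
\Delta(\mathbf n):=\Phi^*-\Phi(\mathbf n)=\tfrac12(\mathbf n-\mathbf n^*)\cdot M(\mathbf n-\mathbf n^*),\qquad|\mathbf b_{\mathbf n}-m\mathbf n|^2\le2m\Delta . \tag{A4}
$$

Since $M\le m$, we have $Z_{\rm cl}\ge ce^{\Phi^*}/(1+m)$.

Put $\alpha=(1-\theta)/4$ and $m'=(1-\alpha)m$, so that $m'>r_0$. We write $r=|\mathbf b|$ throughout. Define the shell $\mathcal G=\{\mathbf b:|r-m|\le\alpha m\}$ if $m\ge1$, and $\mathcal G=\emptyset$ if $m<1$. By (A4),

$$
{\rm Prob}_{\rm cl}\big(\,\big||\mathbf b_{\mathbf n}|-m\big|>\alpha m/2\,\big)\le C(1+m)\,e^{-\alpha^2m/8}. \tag{A5}
$$

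### 3. The weight

Let $F=2jw$, $y_k=2\pi jk$ and $\hat{\mathbf b}=\mathbf b/r$. For $r>r_0$, the product formula for $\sinh$ gives

$$
\begin{gathered}
F=f(r)D(\mathbf b),\qquad f=\frac{2r}{1-e^{-r/j}},\qquad D=\prod_{k\ge1}\frac1{1-d_k},\\
d_k=\frac{r^2-\det_\perp(r-2\Lambda_k)}{y_k^2+r^2}
=\frac{2r({\rm tr}\Lambda_k-\hat{\mathbf b}\cdot\Lambda_k\hat{\mathbf b})-4\,\hat{\mathbf b}\cdot{\rm adj}(\Lambda_k)\hat{\mathbf b}}{y_k^2+r^2},
\end{gathered} \tag{A6}
$$

where adj is the adjugate. Since $2\|\Lambda_k\|/r\le2\theta/(1+\theta)<1$, Eq. (A2) yields

$$
0\le d_k\le1-c,\qquad d_k\le\frac{C\lambda}{k^2(j+r)}. \tag{A7}
$$

The function $f$ satisfies $\max(2j,2r)\le f\le2j+2r$, $|f'|\le C$ and $|f''|\le C/r$. On $\mathcal G$, differentiating (A6) gives $|\nabla^ad_k|\le Cm^{1-a}/[k^2(j+m)]$ for $a=1,2$. Consequently,

$$
0\le F-2j\le Cr\ \text{ for all }\mathbf b,\qquad|\nabla^2F|\le C/m\ \text{ on }\mathcal G . \tag{A8}
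$$

### 4. Gaussian bounds

Set $v=\|\boldsymbol\eta\|_\infty/\sqrt m$ and $R=(r^2+\|\boldsymbol\eta\|_2^2)^{1/2}$. Let $\psi(r)=r$ for $r\ge m'$, and $\psi(r)=(m'^2+r^2)/2m'$ otherwise. Then $\psi(r)\ge r$, and

$$
\int_0^1|\boldsymbol\phi|\,dt\le R\le\psi(r)+\frac{\|\boldsymbol\eta\|_2^2}{2m'} . \tag{A9}
$$

**Lemma 1.** *There is a constant $c_0>0$ such that*

$$
\mathbb E_\eta\,e^{\|\boldsymbol\eta\|_2^2/2m'+2c_0v^2}\le C,\qquad
\mathbb E_b\big[1_{\mathbf b\notin\mathcal G}\,(1+m+r)^2e^{\psi(r)}\big]\le CZ_{\rm cl}.
$$

*Proof.* The factor $e^{\|\boldsymbol\eta\|_2^2/2m'}=\prod_ke^{|\boldsymbol\eta_k|^2/m'}$ has mean $\prod_k\det(1-2\Lambda_k/m')^{-1}$, which is at most $C$ by (A2). After reweighting by this factor, the $\boldsymbol\eta_k$ are independent Gaussians with covariances at most $Cm/k^2$.

Adding an independent centred Gaussian field can only increase the mean of the convex function $e^{2c_0v^2}$. We may therefore raise the covariances to $Cm/k^2$ times the identity. Then $\boldsymbol\eta/\sqrt m$ is a fixed multiple of a Brownian bridge minus its time average. Its supremum has Gaussian tails, which proves the first bound.

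For the second, write $\mathbf b=\mathbf h+(2\Lambda_0)^{1/2}\mathbf x$ with $\mathbf x$ standard normal. Let $K=\psi(r)-|\mathbf x|^2/2-\Phi^*$. From $\psi(r)\le m+\sqrt m|\mathbf x|$ and $\Phi^*\ge0$ we get

$$
K\le2m-|\mathbf x|^2/4 .
$$

This settles the case $m<1$.

Next, the function $m/2+r^2/2m-|\mathbf x|^2/2$ is concave in $\mathbf x$ by (A3). It is stationary at $\mathbf x=(2\Lambda_0)^{1/2}\mathbf n^*$, where it equals $\Phi^*$. Therefore

$$
K\le\psi(r)-\frac m2-\frac{r^2}{2m}\le-\frac{\alpha^2m}2\qquad\text{if }|r-m|\ge\alpha m .
$$

For $m\ge1$, a convex combination of the two bounds gives $K\le-c(m+|\mathbf x|^2)$ outside $\mathcal G$. Integrate over $\mathbf x$ and use $e^{\Phi^*}\le C(1+m)Z_{\rm cl}$. ∎

### 5. Three spin estimates

Define $\Gamma(\mathbf b)=\int d\mathbf n\,e^{\mathbf b\cdot\mathbf n}P_{\mathbf n}^{\otimes p}$. Its trace is $\sinh r/r$, whose average over $\mathbf b$ is $Z_{\rm cl}$.

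**Lemma 2.** *For every path, $\|U^{(p)}-2j\,\Gamma(\mathbf b)\|_1\le Cp(1+R)^2e^R$.*

*Proof.* Write $g=g(1)$, so that $\|g\|\le e^{R/2j}$. If $2j\le R$, the claim follows from $\|U\|_1\le(2j+1)e^R$.

Otherwise, use the coherent-state resolution of the identity:

$$
U^{(p)}=(2j+1)\int d\mathbf n\,({\rm tr}\,gP_{\mathbf n})^{2j-p}(gP_{\mathbf n})^{\otimes p}.
$$

The expansion $g=1+\mathbf b\cdot\boldsymbol\sigma/2j+O(R^2/j^2)$ gives

$$
{\rm tr}\,gP_{\mathbf n}=e^{\mathbf b\cdot\mathbf n/2j}+O(R^2/j^2),\qquad gP_{\mathbf n}=e^{\mathbf b\cdot\mathbf n/2j}P_{\mathbf n}+O(R/j).
$$

All factors have norm at most $e^{R/2j}$. Replacing them one at a time changes the integrand by $O(e^R(R^2+pR)/j)$. Replacing $2j+1$ by $2j$ costs at most $e^R$. ∎

Now let $\mathbf b\in\mathcal G$, so that $r\ge3/4$ and $r$ is comparable to $m$. Choose the $z$-axis along $\mathbf b$. Let $|l\rangle$ and $|\ell\rangle$ be the Dicke states of $2j$ and $p$ qubits with $l$ and $\ell$ flips. The marginal of $|l\rangle\langle l|$ is $\sum_\ell{\rm Hyp}_l(\ell)|\ell\rangle\langle\ell|$, where ${\rm Hyp}_l$ is the hypergeometric law for $p$ draws. Put

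$$
X(r)=\sum_{l=0}^{2j}e^{-rl/j}|l\rangle\langle l|,\qquad A=1+j/r .
$$

**Lemma 3.** $\|e^rX(r)^{(p)}-f(r)\Gamma(\mathbf b)\|_1\le Cp\,e^r/r$.

*Proof.* Averaging over the azimuth, with $x=(1-n_z)/2$, gives

$$
f\Gamma=f\int_0^1dx\,e^{r-2rx}\sum_\ell{\rm Bin}_{p,x}(\ell)\,|\ell\rangle\langle\ell| .
$$

Replacing the binomial law by ${\rm Hyp}_{\lfloor2jx\rfloor}$ produces exactly $e^rX(r)^{(p)}$ without its term $l=2j$. That term has norm $e^{-r}$.

Both laws give $\ell=0$ probability at least $1-px$, so their $L^1$ distance is at most $4px$. For $j\le r$, integrate this bound and use $f\le4r$.

For $j\ge r$, we use the result of Ref. [15] that $p$ draws with and without replacement from $n$ balls of two colours differ by at most $4p/n$ in $L^1$. Rounding $x$ adds at most $p/j$, so the distance is at most $3p/j$. Integrate and use $f\le4j$. ∎

For complex $|\zeta|\le r/2$ and $|z|,|\tilde z|\le\frac12$, define

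$$
V=\begin{pmatrix}1&\tilde z\\ z&1\end{pmatrix},\qquad\Psi(\zeta,z,\tilde z)=V^{\otimes p}X(r+\zeta)^{(p)}(V^{-1})^{\otimes p}.
$$

With $u=\min(1,r/2p)$ and $a=\max(|z|,|\tilde z|)$, introduce the norm

$$
N(\zeta,z,\tilde z)=\max\big(|\zeta|/r,\ a\sqrt{p/u}\big).
$$

**Lemma 4.** *We have $\Psi=X(r)^{(p)}+\mathcal L(\zeta,z,\tilde z)+O(AN^2e^{CN^2})$, where $\mathcal L$ is linear and $\mathcal L=O(AN)$.*

*Proof.* Let $T={\rm diag}(1,(1+u)^{-1/2})$. For a unit vector $(x,y)^{\rm T}$,

$$
\|VT(x,y)^{\rm T}\|^2\le1+a^2+4a|y|-u|y|^2/2\le1+9a^2/u .
$$

Since $V^{\otimes p}|\ell\rangle=(1+u)^{\ell/2}(VT)^{\otimes p}|\ell\rangle$, this bounds $\|V^{\otimes p}|\ell\rangle\|$. The matrix $(V^{-1})^\dagger$ has the same form as $V$, up to a scalar of modulus $1+O(a^2)$. Hence

$$
\|V^{\otimes p}|\ell\rangle\langle\ell|(V^{-1})^{\otimes p}\|_1\le(1+u)^\ell e^{CN^2}.
$$

The factorial moments of ${\rm Hyp}_l$ are at most those of ${\rm Bin}_{p,l/2j}$, so

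$$
\sum_\ell{\rm Hyp}_l(\ell)(1+u)^\ell\le(1+ul/2j)^p\le e^{rl/4j}.
$$

It follows that $\|\Psi\|_1\le e^{CN^2}\sum_le^{-rl/4j}\le4Ae^{CN^2}$.

The function $\Psi$ is holomorphic on the polydisc $N\le\frac12$. Cauchy's estimates bound its linear Taylor term $\mathcal L$, and they bound the remainder for $N\le\frac14$. For $N>\frac14$, the remainder bound follows from the triangle inequality. ∎

### 6. Average over the fluctuating field

**Lemma 5.** *For $\mathbf b\in\mathcal G$, $\ \|\mathbb E_\eta U^{(p)}-F(\mathbf b)\Gamma(\mathbf b)\|_1\le Cp\,e^r/r$.*

*Proof.* We first work on the event $\mathcal A=\{v\le\alpha_1\sqrt m\}$. The constant $\alpha_1$ is taken small enough that $\|\boldsymbol\eta\|_\infty\le r/8$ there.

*Step 1: diagonalization.* Put $\eta_\pm=\eta_x\pm i\eta_y$. The lines spanned by $(1,z(t))^{\rm T}$ and $(\tilde z(t),1)^{\rm T}$ are transported by $g(t)$ if

$$
\begin{aligned}
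(j\partial_t+r)z&=\tfrac12\eta_+-\eta_zz-\tfrac12\eta_-z^2,\\
(-j\partial_t+r)\tilde z&=-\tfrac12\eta_--\eta_z\tilde z+\tfrac12\eta_+\tilde z^2 .
\end{aligned}
$$

On periodic functions with the supremum norm, $G=(j\partial_t+r)^{-1}$ has norm $1/r$. For periodic $Y$, we have $G\dot Y=(Y-rGY)/j$. On functions of mean zero, $G$ therefore has norm at most $\min(1/r,2/j)\le3/(j+r)$.

It follows that $z\mapsto G(\frac12\eta_+-\eta_zz-\frac12\eta_-z^2)$ is a contraction of the ball of radius $2\|\boldsymbol\eta\|_\infty/(j+r)\le\frac14$. This gives a periodic solution $z$. The time-reversed argument gives $\tilde z$.

The columns of the matrix $V$ built from $z(0)$ and $\tilde z(0)$ are then eigenvectors of $g(1)$. The first eigenvalue is $e^{(r+\zeta)/2j}$, where $\zeta=\int_0^1\eta_-z\,dt$ and $|\zeta|\le r/32$. The second is its inverse. Conjugation by $V$ on a traced-out qubit has no effect, so

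$$
U^{(p)}=e^{r+\zeta}\,\Psi(\zeta,z(0),\tilde z(0)). \tag{A10}
$$

*Step 2: expansion.* Let $z_1=\frac12G\eta_+$ and $z_2=-G(\eta_zz_1)$. Iterating the fixed-point equation gives

$$
z,\,z_1=O\!\Big(\frac{v\sqrt m}{j+m}\Big),\quad z-z_1,\,z_2=O\!\Big(\frac{v^2}{j+m}\Big),\quad z-z_1-z_2=O\!\Big(\frac{v^3}{\sqrt m\,(j+m)}\Big).
$$

The same bounds hold for $\tilde z$.

Set $q=\int\eta_-z_1$, which is even in $\boldsymbol\eta$, and $\zeta_3=\int\eta_-z_2$, which is odd. Then

$$
\zeta=q+\zeta_3+O(\varepsilon v^4),\qquad\zeta_3,\ \zeta-q=O(\sqrt\varepsilon\,v^3),\qquad|\zeta-q|\le C\alpha_1v^2 .
$$

From $p/u\le p+2p^2/r$ we get $(p/u)\,m/(j+m)^2\le C\varepsilon$ and $\sqrt{p/u}\le Cp$. Also $|\zeta|/r\le\min(1,C\varepsilon v^2)$. At $t=0$, these bounds imply

$$
N(\zeta,z,\tilde z),\ N(0,z_1,\tilde z_1)\le C\sqrt\varepsilon\,v,\qquad N(\zeta,z-z_1,\tilde z-\tilde z_1)\le C\varepsilon v^2 .
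$$

Lemma 4 and (A10) now give

$$
U^{(p)}=e^{r+q}\Big[X(r)^{(p)}+\zeta_3X(r)^{(p)}+\mathcal L(0,z_1,\tilde z_1)+O\big(A\varepsilon(1+v)^8e^{C(\alpha_1+\varepsilon)v^2}\big)\Big].
$$

The second and third terms are odd in $\boldsymbol\eta$, so they average to zero on the symmetric event $\mathcal A$.

Choose $\alpha_1$ and $\varepsilon_0$ so that $C(\alpha_1+\varepsilon_0)\le c_0$. We have $|q|\le\|\boldsymbol\eta\|_2^2/2r\le\|\boldsymbol\eta\|_2^2/2m'$ and $A\varepsilon\le Cp/r$. Lemmas 1 and 3 therefore yield

$$
\mathbb E_\eta\big[1_{\mathcal A}\,(U^{(p)}-e^qf\Gamma)\big]=O(p\,e^r/r). \tag{A11}
$$

*Step 3: large fluctuations.* The quadratic form $q$ is defined for every path and satisfies $j|q|\le Cmv^2$. Hence $|fe^q-2j|\le Cm(1+v^2)e^{|q|}$. With Lemma 2 and (A9), this gives

$$
\|U^{(p)}-e^qf\Gamma\|_1\le Cp\,m^2(1+v)^2e^{r+\|\boldsymbol\eta\|_2^2/2m'} .
$$

By Lemma 1, the complement of $\mathcal A$ contributes $O(p\,m^2e^{r-cm})=O(p\,e^r/r)$. So (A11) also holds without $1_{\mathcal A}$.

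*Step 4: the Gaussian integral.* In Fourier components, $q=\sum_{k\ge1}\boldsymbol\eta_k^\dagger\chi_k\boldsymbol\eta_k$. The matrix $\chi_k$ acts in the plane perpendicular to $\mathbf b$, where

$$
\chi_k=\frac1{r^2+y_k^2}\begin{pmatrix}r&y_k\\-y_k&r\end{pmatrix}.
$$

Because $\Lambda_k$ is symmetric, $\det(1-2\Lambda_k\chi_k)=1-d_k$. The integral converges absolutely by Lemma 1, and so $\mathbb E_\eta e^q=D(\mathbf b)$. ∎

### 7. Average over the static field

Outside $\mathcal G$, Lemmas 1 and 2 together with (A8) and (A9) give

$$
\mathbb E_\eta U^{(p)}-F\Gamma=O\big(p(1+m+r)^2e^{\psi(r)}\big).
$$

Inside $\mathcal G$, we use Lemma 5 and $e^r/r\le C\sinh r/r$. Averaging over $\mathbf b$ with Lemma 1, we find

$$
\rho^{(p)}=\mathbb E_b[F(\mathbf b)\Gamma(\mathbf b)]+O(pZ_{\rm cl}).
$$

Completing the square gives

$$
\mathbb E_b[F(\mathbf b)e^{\mathbf b\cdot\mathbf n}]=e^{\Phi(\mathbf n)}\,\mathbb E F(\mathbf b_{\mathbf n}+\boldsymbol\xi),
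$$

where $\boldsymbol\xi$ is a centred Gaussian with covariance $2\Lambda_0\le m$. It remains to remove $\boldsymbol\xi$.

Suppose that $m\ge1$ and $\big||\mathbf b_{\mathbf n}|-m\big|\le\alpha m/2$. On $|\boldsymbol\xi|\le\alpha m/2$, expand $F$ to second order. The linear term averages to zero, and the remainder is $O(|\boldsymbol\xi|^2/m)$ by (A8). On $|\boldsymbol\xi|>\alpha m/2$, the first bound in (A8) shows that the change in $F$ is again $O(|\boldsymbol\xi|^2/m)$. Thus $\mathbb EF(\mathbf b_{\mathbf n}+\boldsymbol\xi)-F(\mathbf b_{\mathbf n})=O(1)$.

In all other cases this difference is $O(1+m)$. By (A5), their contribution to the classical average is also $O(1)$. We conclude that

$$
\rho^{(p)}/Z_{\rm cl}=\int d\mathbf n\,\tau_{\rm cl}(\mathbf n)F(\mathbf b_{\mathbf n})P_{\mathbf n}^{\otimes p}+O(p). \tag{A12}
$$

Finally, $F\ge2j$ everywhere and $F\ge m$ on $\mathcal G$. Together with (A5), this gives

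$$
\int d\mathbf n\,\tau_{\rm cl}(\mathbf n)F(\mathbf b_{\mathbf n})\ge c(j+m). \tag{A13}
$$

Normalizing (A12) proves Theorem 1. ∎

## Appendix B: A common spectral density

**Lemma 6.** *The classical mean $\langle\Delta\rangle_{\rm cl}$ is bounded by an absolute constant.*

*Proof.* Choose axes in which $M={\rm diag}(m_i)$ and $a_i:=n_i^*\ge0$. Then $\Delta=\frac12\sum_im_i(n_i-a_i)^2$. Let a subscript $+$ denote conditioning on the positive octant. Reflecting $\mathbf n$ into this octant does not increase $\Delta$, and $(1+\Delta)e^{-\Delta}$ decreases with $\Delta$. Hence $\langle\Delta\rangle_{\rm cl}\le8(1+\langle\Delta\rangle_+)$.

In the variables $x_i=n_i^2$, the octant is a triangle with measure proportional to $dx_1dx_2/\sqrt{x_1x_2x_3}$, and $\Delta$ is convex. The map $x_i'=(x_i+a_i^2)/2$ sends the triangle into itself, has Jacobian $\frac14$, and satisfies $\Delta(x')\le\Delta(x)/2$. Changing variables in the partition function gives

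$$
\Big\langle e^{\Delta/2}\prod_i\sqrt{x_i/x_i'}\Big\rangle_+\le4 .
$$

By Jensen's inequality, with $\ln_+=\max(\ln,0)$,

$$
\tfrac12\langle\Delta\rangle_+\le\ln4+\sum_i\langle\ln_+(a_i/n_i)\rangle_+ .
$$

Fix $i$ with $a_i>0$. For at least one of the two indices $k\ne i$, we have

$$
n_i^2+n_k^2\ge a_k^2+a_i^2/2,
$$

because the two left sides add up to $1+n_i^2$ and the two right sides to $1$. For given $k$, this event depends only on the third coordinate.

Condition on that coordinate and write $(n_i,n_k)=\varrho(\sin\vartheta,\cos\vartheta)$. On this event, $n_k\ge a_k$ as long as $n_i\le a_i/\sqrt2$. The conditional density of $\vartheta$, which is proportional to $e^{-\Delta}$, is therefore nondecreasing in that range. Convexity of $\arcsin$ and a sum over the two values of $k$ give

$$
{\rm Prob}_+\big(n_i\le ta_i/\sqrt2\big)\le2t\qquad(0<t\le1).
$$

Thus $\langle\ln_+(a_i/n_i)\rangle_+\le3$. ∎

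*Proof of Theorem 2.* Put $\mathbf e=\mathbf n-\mathbf n^*$ and $\delta=\Delta+\sqrt{|\mathbf h|\Delta}$. We compare $\mathbf b_{\mathbf n}$ with $\mathbf b_{\mathbf n^*}=m\mathbf n^*$.

We have $\mathbf n^*\cdot M\mathbf n^*\le|\mathbf h|$ and $\mathbf e\cdot M\mathbf e=2\Delta$. The Cauchy–Schwarz inequality then gives $\mathbf n\cdot M\mathbf e=O(\delta)$. From $|\mathbf b_{\mathbf n}|^2=m^2-2m\,\mathbf n\cdot M\mathbf e+|M\mathbf e|^2$, we obtain

$$
|\mathbf b_{\mathbf n}|-m=O(\delta).
$$

Next, $\mathbf b_{\mathbf n}/m=\mathbf n^*+\mathbf e'$, where $\mathbf e'=2\Lambda_0\mathbf e/m$ satisfies $\mathbf e'\cdot M\mathbf e'\le2\Delta$. Apply Cauchy–Schwarz to the forms $M$ and $M^2/m\le M$. For $\mathbf b_{\mathbf n}\in\mathcal G$, this shows that $\hat{\mathbf b}\cdot\Lambda_0\hat{\mathbf b}$ and $\hat{\mathbf b}\cdot\Lambda_0^2\hat{\mathbf b}/m$ differ from their values at $\mathbf n^*$ by $O(\delta)$.

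By hypothesis, $\Lambda_k=\theta_k\Lambda_0$ with scalars $\theta_k\le\kappa_0^2/k^2$. By the Cayley–Hamilton theorem, ${\rm adj}(\Lambda_0)$ equals $\Lambda_0^2-({\rm tr}\Lambda_0)\Lambda_0$ plus a multiple of the identity. So $d_k$ in (A6) depends on $\mathbf b$ only through the three quantities just estimated, and it changes by $O(\delta/[k^2(j+m)])$. With (A7) and the bounds on $f$, we get

$$
|F(\mathbf b_{\mathbf n})-F(m\mathbf n^*)|\le C(1+\delta).
$$

If $\mathbf b_{\mathbf n}\notin\mathcal G$, then $m<1$ or $\delta\ge cm$, and the same bound follows from (A8).

Lemma 6 gives $\langle\delta\rangle_{\rm cl}\le C(1+\sqrt{|\mathbf h|})$. We may therefore replace $F(\mathbf b_{\mathbf n})$ in (A12) by a constant, at a cost $O(1+\sqrt{|\mathbf h|})$. Normalizing with (A13) proves (7). ∎

## Appendix C: Optimality of the rate

Write $h=|\mathbf h|$.

**Spin length and field.** At $\lambda=0$, the weight is constant and the formula in (6) gives the magnetization $L(h)$. With $y=h/2j$, the exact Brillouin value is $(1+\frac1{2j})L(h+y)-\frac1{2j}L(y)$. Since $L'(t)\ge c/(1+t)^2$, for $h\ge1$ the error is at least

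$$
\frac{L(h+y)-L(y)}{2j}\ge\frac c{j+h}.
$$

**Coupling.** Take $j=\frac12$ and a cubic bath with $\Omega\to0$ at fixed $\lambda$. Theorem 1 is uniform in this limit. Equation (A1) gives

$$
{\rm tr}\,\rho=\mathbb E_b\,2\cosh r=2e^\lambda\Big(\cosh h+2\lambda\,\frac{\sinh h}h\Big).
$$

At fixed $h$, the exact magnetization is thus $L+(L+hL')/2\lambda+O(\lambda^{-2})$.

The weight (5) is proportional to $1+\mathbf h\cdot\mathbf n/2\lambda+O(\lambda^{-2})$, which gives the magnetization $L+hL'/2\lambda+O(\lambda^{-2})$. The error is $L(h)/2\lambda+O(\lambda^{-2})$, so the order $1/\lambda$ in (6) is attained.
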